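# An elementary proof of the Lipschitz estimate over bumpy boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig and Prange proved that solutions of periodic elliptic systems vanishing on a rapidly oscillating Lipschitz boundary satisfy a Lipschitz estimate down to the microscopic scale. We give a short, self-contained proof based on the Lax–Milgram lemma, Hardy's inequality and Caccioppoli's inequality. It uses no correctors, homogenized equation, compactness, higher integrability or excess decay. The coefficients need only be measurable, and periodic in the directions parallel to the boundary.

## 1. Introduction

Let $d\ge2$ and $N\ge1$. Let $A$ be a measurable field on $\mathbb R^d$ of linear maps of $\mathbb R^{N\times d}$, not necessarily symmetric. We assume that, for some $\lambda>0$,

$$
A(y)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(y)\xi|\le\lambda^{-1}|\xi|, \tag{1}
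$$

and that

$$
A(y+e_i)=A(y)\qquad(1\le i\le d-1). \tag{2}
$$

For $\psi\in W^{1,\infty}(\mathbb R^{d-1})$ and $\varepsilon>0$, put

$$
U_r=\{(x',x_d):\ x'\in(-r,r)^{d-1},\ \ \varepsilon\psi(x'/\varepsilon)<x_d<\varepsilon\psi(x'/\varepsilon)+r\}.
$$

**Theorem 1.** *Assume (1) and (2). Let $u\in H^1(U_1;\mathbb R^N)$ be a weak solution of $\operatorname{div}(A(x/\varepsilon)\nabla u)=0$ in $U_1$, with zero trace on the graph $x_d=\varepsilon\psi(x'/\varepsilon)$. Then, for $\varepsilon\le r\le1$,*

$$
\int_{U_r}|\nabla u|^2\le C(d,\lambda)\,(1+\|\psi\|_{L^\infty})^d\;r^d\int_{U_1}|\nabla u|^2 .
$$

This contains the main theorem of Kenig and Prange [KP2, Theorem 1], where $A$ is also Hölder continuous and periodic in all $d$ variables. As usual, and as in their energy estimates, the upper ellipticity bound is understood as a bound on the operator norm.

### Previous results and proofs

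Avellaneda and Lin [AL] proved the boundary Lipschitz estimate for periodic Hölder coefficients in a fixed $C^{1,\nu}$ domain. Kenig and Prange treated oscillating boundaries, first with $\psi\in C^{1,\nu}$ [KP1] and then with $\psi$ Lipschitz [KP2]. The proof in [KP2] starts from the Poisson kernel bounds of [AL]. It constructs a boundary layer corrector using a Dirichlet-to-Neumann map and Saint-Venant estimates, and concludes by compactness and iteration.

The simplest earlier proof that I know is the quantitative one of Gu and Zhuge [GZ] and Zhuge [Z]. Zhuge's theorem allows measurable periodic coefficients and arbitrary roughness below scale $\varepsilon$. It also allows macroscopically curved boundaries, which are not considered here. Even when specialized to the domains above, that proof needs four ingredients:

1. a Meyers estimate, obtained from Gehring's lemma;
2. an algebraic rate of convergence in homogenization;
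3. boundary regularity for the homogenized system;
4. an excess decay inequality and an iteration lemma, following [ASm, ASh, S1].

This excess decay scheme remains the standard route to such estimates; see, for example, [HPZ] and [NWXZ, Section 2].

### What is new

The proof below uses none of these four ingredients and no result from [AL] or [KP2]. It has two independent parts.

* **The flat estimate implies the rough estimate** (Section 3). This holds for every coefficient field satisfying (1), periodic or not. It takes two test functions and a telescoping sum. A reader who accepts the Avellaneda–Lin estimate in a half-space, as [KP2] does, obtains the Kenig–Prange theorem at the end of Section 3.
* **The flat estimate needs no homogenization** (Section 4). Horizontal differences of solutions are solutions, and the horizontally averaged vertical flux is almost conserved. These two facts suffice.

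The main contribution is the proof. To my knowledge, the transfer principle for arbitrary coefficients and the removal of periodicity in $x_d$ are also new.

Several individual devices are borrowed.

* The comparison in Step 2 of Lemma 3 is that of [GZ, Z].
* Combining a small power weight with Hardy's inequality goes back to Nečas [N].
* Summing differences of successive replacements is familiar from Wang's proof of the Schauder estimates [W].
* Unit differences were used for Liouville theorems and interior regularity in [MS, AKS, S2]. The paper [S2] also uses a discrete Sobolev inequality.
* Controlling the normal flux by tangential derivatives comes from the theory of laminates [CKV].
* Lemma 4 is a large-scale Rellich estimate. For fully periodic symmetric coefficients, such estimates were proved by other arguments in [KS, S1].

## 2. Setting

Write

$$
\mathbb H=\{x_d>0\},\qquad Q_r=(-r,r)^{d-1}\times(0,r),\qquad S_{r,t}=Q_r\cap\{x_d<t\}.
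$$

We denote the $L^2(E)$ norm by $\|\cdot\|_E$ and omit the subscript when $E=\mathbb H$. Unless indicated otherwise, constants $C$ depend only on $d$ and $\lambda$. Set

$$
[v]_r=r^{-d/2}\|\nabla v\|_{Q_r}.
$$

Trivially,

$$
[v]_r\le (s/r)^{d/2}[v]_s\qquad(r\le s). \tag{3}
$$

A *cutoff for $Q_R$* is a Lipschitz function on $\overline{\mathbb H}$ with compact support in $(-R,R)^{d-1}\times[0,R)$. Products with cutoffs, and $H^1_0$ functions, are extended by zero. For each $r$, fix a cutoff $\eta_r$ for $Q_{2r}$ with $0\le\eta_r\le1$, $\eta_r=1$ on $Q_r$ and $|\nabla\eta_r|\le2/r$.

Throughout, $\Omega$ is any open set such that

$$
\{x_d>1\}\subset\Omega\subset\mathbb H .
$$

We call $u\in H^1(Q_R;\mathbb R^N)$ an *$\Omega$-solution in $Q_R$* if $\varphi u\in H^1_0(\Omega\cap Q_R)$ for every cutoff $\varphi$ for $Q_R$, and

$$
\int A\nabla u\cdot\nabla v=0\qquad\text{for all }v\in H^1_0(\Omega\cap Q_R;\mathbb R^N).
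$$

Such a function has zero trace on $\{x_d=0\}$ and is an $\Omega$-solution in each smaller box $Q_r$. When $\Omega=\mathbb H$ we call it a *flat solution*. Thus a flat solution is a weak solution in $Q_R$ with zero trace on the bottom face.

We prove the following rescaled form of Theorem 1.

**Theorem 2.** *Assume (1) and (2). Every $\Omega$-solution $u$ in $Q_R$ satisfies $[u]_r\le C[u]_R$ for $1\le r\le R$.*

**Theorem 2 implies Theorem 1.** Let $L=\lfloor\|\psi\|_{L^\infty}\rfloor+1$ and $h=2L\varepsilon$, and change variables by $y=(x+L\varepsilon e_d)/h$. The new coefficient field $A(2Ly-Le_d)$ satisfies (1) and (2). The boundary becomes a Lipschitz graph contained in $\{0<y_d<1\}$. Let $\Omega$ be the region above it.

The image of $U_1$ contains $\Omega\cap Q_{1/h}$. Hence $u$, extended by zero below the graph, becomes an $\Omega$-solution in $Q_{1/h}$. The image of $U_r$ lies in $Q_{(r+h)/h}$. If $r+h\le1$, Theorem 2 therefore gives

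$$
\int_{U_r}|\nabla u|^2\le C(r+h)^d\int_{U_1}|\nabla u|^2 .
$$

If $r+h>1$, this inequality is trivial. Finally, $r\ge\varepsilon$ gives $r+h\le3(1+\|\psi\|_{L^\infty})r$. ∎

Theorem 2 is the combination of the next two propositions.

**Proposition A.** *Assume (1). Suppose that, for some $K\ge1$,*

$$
[w]_r\le K[w]_R\quad\text{whenever $1\le r\le R$ and $w$ is a flat solution in $Q_R$.} \tag{F}
$$

*Then every $\Omega$-solution $u$ in $Q_R$ satisfies $[u]_r\le C(d,\lambda,K)[u]_R$ for $1\le r\le R$.*

**Proposition B.** *Assume (1) and (2). Then (F) holds with $K=K(d,\lambda)$.*

We use two standard inequalities. If $v\in H^1(Q_r)$ has zero trace on the bottom face, Hardy's inequality on vertical segments gives

$$
\|v/x_d\|_{Q_r}\le2\|\nabla v\|_{Q_r}. \tag{4}
$$

If $u$ is an $\Omega$-solution in $Q_R$ and $\varphi$ is a cutoff for $Q_R$, testing with $\varphi^2u$ gives

$$
\lambda\|\varphi\nabla u\|^2\le-2\int\varphi A\nabla u\cdot(u\otimes\nabla\varphi). \tag{5}
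$$

This implies Caccioppoli's inequality, with $C_0=1+4\lambda^{-2}$:

$$
\|\varphi\nabla u\|+\|\nabla(\varphi u)\|\le C_0\|u\otimes\nabla\varphi\|. \tag{6}
$$

## 3. From flat to rough boundaries

In this section we assume only (1). Put $\sigma=1/(4C_0)$.

**Lemma 3.** *Let $r\ge2$ and let $u$ be an $\Omega$-solution in $Q_{2r}$. There is a flat solution $w$ in $Q_r$ such that*

$$
[u-w]_r\le Cr^{-\sigma}[u]_{2r}.
$$

**Proof.** *Step 1: the layer $S_{r,2}$ carries little energy.* Take $\varphi=(1+x_d)^{-\sigma}\eta_r$. On $Q_{2r}$,

$$
|\nabla\varphi|\le\frac{\sigma\varphi}{x_d}+\frac{2}{r}x_d^{-\sigma}\le\frac{\sigma\varphi+4r^{-\sigma}}{x_d}.
$$

Apply (4) to $\varphi u$ and to $u$, and then use (6):

$$
\|u\otimes\nabla\varphi\|
\le2\sigma\|\nabla(\varphi u)\|+8r^{-\sigma}\|\nabla u\|_{Q_{2r}}
\le\tfrac12\|u\otimes\nabla\varphi\|+8r^{-\sigma}\|\nabla u\|_{Q_{2r}}.
$$

Absorb the first term on the right and use (6) again. Since $\varphi\ge1/3$ on $S_{r,2}$, we get

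$$
\|\nabla u\|_{S_{r,2}}\le Cr^{-\sigma}\|\nabla u\|_{Q_{2r}}. \tag{7}
$$

*Step 2: comparison.* By Lax–Milgram, there is $z\in H^1_0(Q_r)$ such that $w=u-z$ solves $\operatorname{div}(A\nabla w)=0$ in $Q_r$. This $w$ is a flat solution.

Let $\theta(x_d)$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be affine in between. Then $(1-\theta)z$ belongs to $H^1_0(Q_r\cap\{x_d>1\})$, so it is an admissible test function for $u$. Hence

$$
\lambda\|\nabla z\|^2\le\int A\nabla z\cdot\nabla z
=\int A\nabla u\cdot\nabla z
=\int A\nabla u\cdot\nabla(\theta z)
\le\lambda^{-1}\|\nabla u\|_{S_{r,2}}\|\nabla(\theta z)\|.
$$

Since $|\theta'|\le2/x_d$, inequality (4) gives $\|\nabla(\theta z)\|\le5\|\nabla z\|$. Thus $\|\nabla z\|\le C\|\nabla u\|_{S_{r,2}}$, and (7) finishes the proof. ∎

**Proof of Proposition A.** Let $\rho=\rho(d,\lambda,K)\ge2$ be chosen below. By (3) we may assume $R\ge2\rho$, and it suffices to bound the finite quantity

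$$
m=\sup_{\rho\le r\le R}[u]_r .
$$

Fix $r\in[\rho,R/2]$. Put $r_k=2^kr$, and choose $n\ge0$ with $R/4<r_n\le R/2$. For $0\le k\le n$, Lemma 3 gives a flat solution $w_k$ in $Q_{r_k}$ with

$$
[u-w_k]_{r_k}\le Cr_k^{-\sigma}m .
$$

On $Q_r$ we have

$$
u=(u-w_0)+\sum_{k=0}^{n-1}(w_k-w_{k+1})+w_n .
$$

Each difference $w_k-w_{k+1}$ is a flat solution in $Q_{r_k}$, so (F) applies to it. Using (F), then the triangle inequality and (3), we obtain

$$
\begin{aligned}
[u]_r&\le[u-w_0]_{r_0}+K\sum_{k=0}^{n-1}[w_k-w_{k+1}]_{r_k}+K[w_n]_{r_n}\\
&\le CK\sum_{k=0}^n[u-w_k]_{r_k}+K[u]_{r_n}\\
&\le C_1K\big(\rho^{-\sigma}m+[u]_R\big),
\end{aligned}
$$

where $C_1=C_1(d,\lambda)\ge2^d$. By (3), the last bound also holds for $R/2<r\le R$.

Choose $\rho$ so that $C_1K\rho^{-\sigma}\le1/2$. Taking the supremum over $r$ gives $m\le2C_1K[u]_R$. ∎

For the coefficients considered in [KP2], property (F) follows from the half-space case of the Avellaneda–Lin estimate, $\|\nabla w\|_{L^\infty(Q_{R/2})}\le C[w]_R$. Here $C$ depends also on $N$ and the Hölder data of $A$. The next section makes this citation unnecessary.

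## 4. The flat estimate

Now assume (1) and (2). For $1\le i\le d-1$, define

$$
D_if(x)=f(x+e_i)-f(x),\qquad M_if(x)=\int_0^1f(x+te_i)\,dt,\qquad M=M_1\cdots M_{d-1}.
$$

These operators commute with one another and with derivatives. Each $M_i$ is a contraction on $L^2(\mathbb H)$, and $M_i\partial_i=D_i$.

Let $w$ be a flat solution in $Q_{4s}$, with $s\ge1$. By (2), $D_iw$ is a flat solution in $Q_{2s}$. So (6) gives

$$
\|\nabla D_iw\|_{Q_s}\le\frac Cs\|D_iw\|_{Q_{2s}}\le\frac Cs\|\nabla w\|_{Q_{4s}}. \tag{8}
$$

To prove (F), we must gain a factor $r/R$ in the energy for each of the $d$ directions. Inequality (8) will handle the horizontal directions. The next lemma handles the vertical one.

**Lemma 4.** *If $1\le r\le s$ and $w$ is a flat solution in $Q_{8s}$, then*

$$
\|\nabla w\|_{S_{s,r}}^2\le C\,\frac rs\,\|\nabla w\|_{Q_{8s}}^2 .
$$

**Proof.** Normalize $\|\nabla w\|_{Q_{8s}}=1$. Put $\eta=\eta_s$ and $G=\eta A\nabla w$, with columns $G_1,\dots,G_d$. Let $J=MG_d$ be the averaged vertical flux.

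*Step 1: the averaged flux is small at every height.* The equation and (2) give

$$
\operatorname{div}G=(A\nabla w)\nabla\eta,\qquad
D_iG=\eta A\nabla D_iw+(D_i\eta)\,(A\nabla w)(\cdot+e_i).
$$

Using (8) with $2s$ in place of $s$, we get $\|\operatorname{div}G\|+\|D_iG\|\le C/s$. In the sense of distributions on $\mathbb H$,

$$
\partial_dJ=M\operatorname{div}G-\sum_{i<d}\Big(\prod_{j<d,\ j\ne i}M_j\Big)D_iG_i .
$$

Hence $\|\partial_dJ\|\le C/s$. Also $\|J\|\le C$, and $J=0$ for $x_d>2s$. Integrating $\partial_d|J|^2$ over $\{x_d>t\}$ gives, for almost every $t>0$,

$$
\int_{\mathbb R^{d-1}}|J(x',t)|^2\,dx'\le2\|J\|\,\|\partial_dJ\|\le\frac Cs . \tag{9}
$$

*Step 2: a weighted energy estimate.* Let $\omega=e^{-\delta x_d}$, with $\delta>0$ to be chosen. Put $v=\eta w$ and

$$
X=\|\omega\eta\nabla w\|,\qquad Y=\|\omega\,w\otimes\nabla\eta\|,\qquad Z=\|\omega J\|.
$$

Then $\|\omega G\|\le X/\lambda$ and $\|\omega\nabla v\|\le X+Y$.

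If $f\in H^1(Q_{2s})$ has zero trace on the bottom face, integration by parts in $x_d$ gives $\delta\int_{Q_{2s}}\omega^2|f|^2\le\int_{Q_{2s}}\omega^2f\cdot\partial_df$. Therefore $\delta\|\omega f\|_{Q_{2s}}\le\|\omega\nabla f\|_{Q_{2s}}$. Applying this to $v$ and to $w$, and using (9) for $Z$, we obtain

$$
\delta\|\omega v\|\le X+Y,\qquad Y\le\frac2{\delta s},\qquad Z^2\le\frac C{\delta s}. \tag{10}
$$

The adjoint $M^*$ is an average of horizontal translations of length at most $\sqrt d$, and $\omega$ depends only on $x_d$. Hence

$$
\|\omega(v-M^*v)\|\le\sqrt d\,\|\omega\nabla v\|\le\sqrt d\,(X+Y). \tag{11}
$$

Now apply (5) to $w$ with $\varphi=\omega\eta$, and write $G_d=J+(G_d-MG_d)$. By (10) and (11),

$$
\begin{aligned}
\lambda X^2&\le-2\int\omega^2G\cdot(w\otimes\nabla\eta)+2\delta\int\omega^2G_d\cdot v\\
&\le CXY+2\delta\int\omega^2J\cdot v+2\delta\int\omega^2G_d\cdot(v-M^*v)\\
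&\le CXY+2Z(X+Y)+C_2\,\delta X(X+Y),
\end{aligned}
$$

where $C_2=2\sqrt d/\lambda$. Choose $\delta=c/r$ with $c=\min\{1,\lambda/(2C_2)\}$. Since $r\ge1$, the term $C_2\delta X^2$ can be absorbed on the left. Young's inequality and (10) then give

$$
X^2\le C(Y^2+Z^2)\le C\Big(\frac{r^2}{s^2}+\frac rs\Big)\le C\,\frac rs .
$$

Since $\omega\eta\ge e^{-1}$ on $S_{s,r}$, the lemma follows. ∎

**Proof of Proposition B.** Let $w$ be a flat solution in $Q_R$, let $1\le r\le R$, and put $n=\lfloor4^{-d-1}R\rfloor$. If $n<r$, then $R\le Cr$ and (3) suffices. So assume $n\ge r$. Then $n$ is comparable to $R$.

For $\alpha\in\{0,1\}^{d-1}$, write $D^\alpha=D_1^{\alpha_1}\cdots D_{d-1}^{\alpha_{d-1}}$. Since $4^{d-1}\cdot16n\le R$, the function $D^\alpha w$ is a flat solution in $Q_{16n}$. Apply Lemma 4 to it with $s=2n$, and then apply (8) $|\alpha|$ times:

$$
n^{2|\alpha|}\|\nabla D^\alpha w\|_{S_{2n,r}}^2
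\le C\,\frac rn\,n^{2|\alpha|}\|\nabla D^\alpha w\|_{Q_{16n}}^2
\le C\,\frac rn\,\|\nabla w\|_{Q_R}^2 . \tag{12}
$$

For any function $f$ and any integer $0\le k<n$,

$$
f(x)=f(x+ke_i)-\sum_{j=0}^{k-1}D_if(x+je_i).
$$

Square this, use Cauchy–Schwarz, and average over $k$:

$$
|f(x)|^2\le\frac2n\sum_{k=0}^{n-1}\Big(|f(x+ke_i)|^2+n^2|D_if(x+ke_i)|^2\Big).
$$

Start from $f=\nabla w$ and apply this successively for $i=1,\dots,d-1$. For almost every $x\in Q_r$, we get

$$
|\nabla w(x)|^2\le\Big(\frac2n\Big)^{d-1}\sum_{\alpha\in\{0,1\}^{d-1}}n^{2|\alpha|}\sum_{k\in\{0,\dots,n-1\}^{d-1}}|\nabla D^\alpha w(x'+k,x_d)|^2 .
$$

Integrate over $Q_r$. The translates $Q_r+(k,0)$ lie in $S_{2n,r}$, and each point belongs to at most $(3r)^{d-1}$ of them. By (12),

$$
\|\nabla w\|_{Q_r}^2
\le C\Big(\frac rn\Big)^{d-1}\sum_\alpha n^{2|\alpha|}\|\nabla D^\alpha w\|_{S_{2n,r}}^2
\le C\Big(\frac rR\Big)^d\|\nabla w\|_{Q_R}^2 .
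$$

This is (F). ∎

Propositions A and B prove Theorem 2, and hence Theorem 1.

## References

[AKS] S. Armstrong, T. Kuusi, C. Smart, *Large-scale analyticity and unique continuation for periodic elliptic equations*, Comm. Pure Appl. Math. 76 (2023).

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987), 803–847.

[ASh] S. Armstrong, Z. Shen, *Lipschitz estimates in almost-periodic homogenization*, Comm. Pure Appl. Math. 69 (2016); arXiv:1409.2094.

[ASm] S. Armstrong, C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

[CKV] M. Chipot, D. Kinderlehrer, G. Vergara-Caffarelli, *Smoothness of linear laminates*, Arch. Rational Mech. Anal. 96 (1986), 81–96.

[GZ] S. Gu, J. Zhuge, *Large-scale regularity of nearly incompressible elasticity in stochastic homogenization*, arXiv:2004.14568.

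[HPZ] M. Higaki, C. Prange, J. Zhuge, *Large-scale regularity for the stationary Navier–Stokes equations over non-Lipschitz boundaries*, Anal. PDE 17 (2024), 171–242.

[KP1] C. Kenig, C. Prange, *Uniform Lipschitz estimates in bumpy half-spaces*, Arch. Rational Mech. Anal. 216 (2015), 703–765.

[KP2] C. Kenig, C. Prange, *Improved regularity in bumpy Lipschitz domains*, J. Math. Pures Appl. 113 (2018), 1–36; arXiv:1504.01638.

[KS] C. Kenig, Z. Shen, *Layer potential methods for elliptic homogenization problems*, Comm. Pure Appl. Math. 64 (2011); arXiv:0910.4169.

[MS] J. Moser, M. Struwe, *On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus*, Bol. Soc. Brasil. Mat. 23 (1992), 1–20.

[N] J. Nečas, *Sur une méthode pour résoudre les équations aux dérivées partielles du type elliptique, voisine de la variationnelle*, Ann. Scuola Norm. Sup. Pisa 16 (1962), 305–326.

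[NWXZ] W. Niu, Y. Wang, Y. Xu, J. Zhuge, *Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies*, arXiv:2611.39294.

[S1] Z. Shen, *Boundary estimates in elliptic homogenization*, Anal. PDE 10 (2017); arXiv:1505.00694.

[S2] Z. Shen, *Large-scale Lipschitz estimates for elliptic systems with periodic high-contrast coefficients*, arXiv:2008.04366.

[W] X.-J. Wang, *Schauder estimates for elliptic and parabolic equations*, Chinese Ann. Math. Ser. B 27 (2006), 637–642.

[Z] J. Zhuge, *Regularity theory of elliptic systems in $\varepsilon$-scale flat domains*, Adv. Math. 379 (2021); arXiv:2004.05208.
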